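\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\U}{\mathcal U}
\newcommand{\I}{\mathcal I}
\newcommand{\Kt}{\widetilde{K_0}}
\newcommand{\Rb}{\overline R}
\newcommand{\eps}{\varepsilon}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\im}{im}

\begin{document}
\title[The size of the image of the projective class group]{The size of the image of the integral in the rational projective class group}
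\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 19A31; Secondary 20C07, 20C15, 16K50.}
\keywords{$K$-theory of group rings, Farrell-Jones conjecture, Schur indices.}

\begin{abstract}
Lehner showed that the map $\Kt\Z G\to\Kt\Q G$ can have image $\Z/2$, and asked whether odd torsion occurs. We determine how large the image can be for groups satisfying the Farrell-Jones conjecture. If the torsion of $G$ involves only a finite set $S$ of primes, the image is annihilated by an explicit integer $e(S)$, however large the finite subgroups are. For every $S$ this bound is attained by a virtually free group. For every field $k$, of any characteristic, we also determine exactly which abelian groups occur as the image of $\Kt\Z G\to\Kt kG$.
\end{abstract}
\maketitle

\section{Introduction}

For a group $G$ and a ring $A$, the reduced projective class group $\Kt AG$ is the Grothendieck group of finitely generated projective $AG$-modules modulo the free ones. For a field $k$ put
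\[
\I(G;k)=\im\bigl(\Kt\Z G\to\Kt kG\bigr),\qquad \I(G)=\I(G;\Q).
\]
Thus $\I(G;k)$ vanishes precisely when all finitely generated projective $\Z G$-modules become stably free over $kG$. Swan \cite{Swa60} proved that $\I(G)=0$ for finite $G$. L\"uck and Reich \cite[Proposition 3.11]{LR05} deduced from the Farrell-Jones conjecture that $\I(G)$ is a torsion group, and proposed the following extension of Swan's theorem.

\begin{conjecture}[\cite{LR05}, \cite{Rei08}]\label{conj}
$\I(G)=0$ for every group $G$.
\end{conjecture}

Torsion in $K_0\Q G$ had been found by Kropholler and Moselle \cite{KM91} and by Leary \cite{Lea00}. Lehner showed that such torsion can come from $\Z G$.

\begin{theorem}[Lehner, {\cite[Section 9]{Leh}}]\label{lehner}
For $G=QD_{32}*_{Q_{16}}QD_{32}$ one has $\I(G)\cong\Z/2$.
\end{theorem}

Under the Farrell-Jones conjecture he also described $\I(G)$ by an exact sequence involving the finite subgroups of $G$, and he asked whether $\I(G)$ can contain odd torsion.

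Our first result is the optimal bound for the exponent of $\I(G)$. We say that $G$ has \emph{torsion in $S$}, for a set of primes $S$, if every prime dividing the order of a finite subgroup of $G$ lies in $S$.

\begin{definition}\label{defe}
Let $\ell$ be a prime and let $n>1$ be a product of distinct primes congruent to $1$ modulo $\ell$. Let $\Gamma$ be the Sylow $\ell$-subgroup of $(\Z/n)^\times$. For a prime $p\mid n$ and an arbitrary prime $r$ put
\begin{gather*}
\Gamma_p=\{\gamma\in\Gamma:\gamma\equiv1\bmod n/p\},\qquad\Gamma_\infty=\Gamma\cap\{\pm1\},\\
E_r=\{\gamma\in\Gamma:\gamma\text{ is congruent to a power of }r\text{ modulo }n/\gcd(n,r)\}.
\end{gather*}
Let $\delta_r=\min_v[E_r:E_r\cap\Gamma_v]$, where $v$ runs over $\infty$ and the primes dividing $n$. Let $\eta=\ell$ if some prime factor of $n$ is $1$ modulo $2\ell$, which is automatic for odd $\ell$, and let $\eta=1$ otherwise. Define
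\[
e(\ell,n)=\frac{|\Gamma|}{\max\bigl\{\eta,\ \min\{\delta_\ell,\ \max_{p\mid n}\delta_p\}\bigr\}}.
\]
Put also $e(2,1)=2$, and $e(\ell,1)=1$ for odd $\ell$. For a finite set of primes $S$, let $e(S)$ be the least common multiple of those $e(\ell,n)$ for which all prime factors of $\ell n$ lie in $S$.
\end{definition}

\begin{theorem}[See Sections \ref{infinite} and \ref{sharp}]\label{mainA}
Let $S$ be a finite set of primes.
\begin{enumerate}
\item If $G$ satisfies the Farrell-Jones conjecture and has torsion in $S$, then $e(S)\cdot\I(G)=0$.
\item There is a finitely generated virtually free group $G$ with torsion in $S$ such that $\I(G)$ has an element of order $e(S)$.
\end{enumerate}
\end{theorem}

The orders of the finite subgroups need not be bounded in (1). Some values are
\[
\begin{array}{c|cccccc}
S&\{2\}&\{2,3\}&\{2,3,5\}&\{3,5,7\}&\{3,19\}&\{3,109\}\\\hline
e(S)&2&2&4&1&3&9
\end{array}
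\]
So Lehner's example has the largest possible exponent for its set of primes, while other sets of primes give odd torsion. We also obtain the exact range of primes in which the conjecture survives.

\begin{corollary}\label{corA}
Conjecture \ref{conj} holds for all groups that satisfy the Farrell-Jones conjecture and have torsion in the finite set $S$ if and only if $2\notin S$ and $\ell^2\nmid\prod_{p\in S}(p-1)$ for every $\ell\in S$.
\end{corollary}

Our second result lists the possible images, over every field, when the primes are not restricted. Write $k(\zeta_m)$ for the splitting field of $X^m-1$ over $k$. Call a positive integer $d$ \emph{$k$-admissible} if for every prime $p$ there is an $m$ prime to $p$ such that $d$ divides $[k(\zeta_m):k]$.

\begin{theorem}[See Sections \ref{infinite} and \ref{prescribed}]\label{mainB}
Let $k$ be a field. An abelian group is isomorphic to $\I(G;k)$ for some group $G$ satisfying the Farrell-Jones conjecture if and only if it is a direct sum of finite cyclic groups of $k$-admissible orders.
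\end{theorem}

For $k=\Q$, $\Q_p$ or $\F_p$ every $d$ is admissible, so the images are exactly the direct sums of finite cyclic groups. In particular a Pr\"ufer group never occurs, even as a subgroup. For $k=\mathbb R$ the images are exactly the elementary abelian $2$-groups.

\begin{corollary}\label{corB}
A field $k$ has $\I(G;k)=0$ for all $G$ satisfying the Farrell-Jones conjecture if and only if $[k(\zeta_a):k]$ and $[k(\zeta_b):k]$ are coprime whenever $a$ and $b$ are coprime.
\end{corollary}

We start from Lehner's exact sequence, read as a local-global principle: a class in $K_0\Q G$ comes from $\Z G$ when it satisfies a condition over each $\Q_p$. For the upper bounds we construct natural maps from $p$-adic back to rational representations. They combine Galois averaging with the adjoint of the Brauer lift, and their denominators are controlled by local Schur indices. For the lower bounds we use, as Lehner does, two copies of a finite group glued along subgroups. We add stable letters that identify Galois conjugate representations, so that averaging loses no information.

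As in \cite{Leh}, the statements about general groups assume the Farrell-Jones conjecture. The examples are unconditional. For a fixed $S$ we determine the optimal exponent, but not the list of all possible images.

\section{Preliminaries}\label{prelim}

Section \ref{assembly} recalls the consequences of the Farrell-Jones conjecture that we need. Section \ref{finite} constructs the natural maps, and Section \ref{infinite} deduces the upper bounds. The examples occupy Sections \ref{vfree} to \ref{prescribed}. Two lemmas on the choice of primes are proved in Appendix \ref{primes}.

We write $m_\ell$ for the $\ell$-part of an integer $m$, and $M_{(\ell)}$ for the localization of an abelian group $M$ at $\ell$. The cyclic group of order $m$ is $C_m$. An element $g$ of a finite group is \emph{$p$-singular} if $p$ divides its order, and $g_{p'}$ is its prime-to-$p$ part.

Let $\U=\widehat\Z^\times=\prod_p\Z_p^\times=\mathrm{Gal}(\Q^{\mathrm{ab}}/\Q)$. The image of a subgroup $U\subset\U$ in $(\Z/m)^\times$ is written $U(m)$. The decomposition group at $p$ is
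\[
D_p=\Z_p^\times\times\overline{\langle\phi_p\rangle}\cong\Z_p^\times\times\widehat\Z,
\]
where $\phi_p$ has component $1$ at $p$ and component $p$ at all other primes. Put $D_\infty=\{\pm1\}$. For a place $v$ of $\Q$ let $T_v$ be the torsion subgroup of $D_v$. It has order $v-1$ for an odd prime $v$, and order $2$ for $v=2,\infty$. In Definition \ref{defe} we have $\Gamma_v=\Gamma\cap T_v(n)$ and $E_r=\Gamma\cap D_r(n)$.

We consider functors $F$ from finite groups and injective homomorphisms to abelian groups on which inner automorphisms act trivially. The word \emph{natural} refers to this functoriality, which for characters is induction. We extend $F$ to all groups by
\[
F(G)=\colim_{G/H\in\mathrm{Or}G_{\mathrm{Fin}}}F(H),
\]
where $\mathrm{Or}G_{\mathrm{Fin}}$ is the category of transitive $G$-sets with finite stabilizers. If $G$ is the fundamental group of a graph of finite groups, its Bass-Serre tree is a model for the classifying space $E\mathrm{Fin}$, and so
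\begin{equation}\label{tree}
F(G)=\mathrm{coker}\Bigl(\bigoplus_{\text{edges }e}F(G_e)\to\bigoplus_{\text{vertices }w}F(G_w)\Bigr),
\end{equation}
the map being the difference of the two inclusions.

\section{Assembly and the Farrell-Jones conjecture}\label{assembly}

Let $\mathbf KA$ denote the non-connective $K$-theory functor $G/H\mapsto\mathbf KAH$ on the orbit category. The group $G$ \emph{satisfies the Farrell-Jones conjecture} if the assembly map $E\mathrm{VCyc}\otimes_{\mathrm{Or}G}\mathbf KA\to\mathbf KAG$ for the family of virtually cyclic subgroups is an equivalence for every ring $A$. This holds for hyperbolic groups \cite{BLR08}, hence for finitely generated virtually free groups, and it passes to directed unions \cite{BEL08}. By Bartels \cite{Bar03}, see also \cite[Section 4]{Leh}, the map
\begin{equation}\label{relative}
E\mathrm{Fin}\otimes_{\mathrm{Or}G}\mathbf KA\to E\mathrm{VCyc}\otimes_{\mathrm{Or}G}\mathbf KA
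\end{equation}
has, for every $G$, a retraction that is natural in $A$.

\begin{lemma}[See \cite{LR05}, \cite{Luc24}]\label{colimit}
If $G$ satisfies the Farrell-Jones conjecture and $k$ is a field, then
\[
\colim_{G/H\in\mathrm{Or}G_{\mathrm{Fin}}}K_0kH\cong\pi_0(E\mathrm{Fin}\otimes_{\mathrm{Or}G}\mathbf Kk)\cong K_0kG.
\]
\end{lemma}

\begin{proof}
We recall the argument. The first isomorphism holds because Artinian rings have no negative $K$-theory. For the second, by transitivity and the splitting of \eqref{relative}, it suffices that assembly from finite subgroups is onto $K_ikV$ for $i\le0$ and $V$ infinite virtually cyclic. Such a $V$ acts on a line with finite kernel $N$. The radical $J$ of $kN$ generates nilpotent ideals in $kV$ and in the group rings of the stabilizers, and dividing by them does not change $K_i$ for $i\le0$. The quotient of $kV$ is a twisted Laurent extension of, or an amalgam over, the semisimple ring $kN/J$. Waldhausen's Mayer-Vietoris sequences \cite{Wal78} then have no Nil terms, and surjectivity follows.
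\end{proof}

We write $x_k$ for the image in $K_0kG$ of a class $x$. The next proposition is Lehner's description of the image \cite[Section 7]{Leh}, in the form that we need.

\begin{proposition}\label{localglobal}
Let $G$ satisfy the Farrell-Jones conjecture, and let $L_p$ be the colimit of the groups $K_0\Z_pH$ over $\mathrm{Or}G_{\mathrm{Fin}}$.
\begin{enumerate}
\item A class $x\in K_0\Q G$ comes from $K_0\Z G$ if and only if $x_{\Q_p}$ comes from $L_p$ for every prime $p$.
\item For $y\in K_0\Z G$, the classes $y_{\Q_p}$ and $y_{\F_p}$ come from a common element of $L_p$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{colimit}, applying the retraction of \eqref{relative} to $y$ does not change any $y_k$. So we may replace $K_0\Z G$ by $\pi_0(E\mathrm{Fin}\otimes_{\mathrm{Or}G}\mathbf K\Z)$. For finite $H$ the spectrum $\mathbf K\Z_pH$ is connective \cite{Car80}. Hence $L_p=\pi_0(E\mathrm{Fin}\otimes_{\mathrm{Or}G}\mathbf K\Z_p)$, which gives (2).

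By Karoubi's localization squares \cite[V.7.5]{Wei13}, the cofiber of $\mathbf K\Z H\to\mathbf K\Q H$ is the sum over all $p$ of the cofibers of $\mathbf K\Z_pH\to\mathbf K\Q_pH$. It is therefore connective, with $\pi_0=\bigoplus_p\mathrm{coker}(K_0\Z_pH\to K_0\Q_pH)$. Taking colimits yields the exact sequence
\[
\pi_0(E\mathrm{Fin}\otimes_{\mathrm{Or}G}\mathbf K\Z)\to K_0\Q G\to\bigoplus_p\mathrm{coker}(L_p\to K_0\Q_pG),
\]
which is (1).
\end{proof}

\section{$K_0$ of finite groups}\label{finite}

In this section $H$ is a finite group and $R(H)$ is its ring of complex virtual characters. The group $\U$ acts on it by $(uf)(g)=f(g^u)$. This action is natural and permutes the irreducible characters. We write $\Av f$ for the average of the $\U$-orbit of $f$, and $\reg$ for the regular character.

\subsection{Characters}

We regard $K_0kH$ as a subgroup $R_k(H)$ of $R(H)$ for every field $k$.

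If $k$ has characteristic $0$, let $\U_k\subset\U$ be the image of its absolute Galois group and let $m_k(\chi)$ be the Schur index. By \cite[Chapter 12]{Ser77},
\[
R_k(H)=\{f\in R(H)^{\U_k}: m_k(\chi)\text{ divides }\langle f,\chi\rangle\text{ for all irreducible }\chi\}.
\]
This subring is stable under Adams operations, hence under $\U$. In particular it does not depend on how $\Q^{\mathrm{ab}}$ is embedded in $\overline k$. The index of a central simple algebra over a number field is the least common multiple of its local indices \cite[Section 32]{Rei75}. Hence, with $v$ running over all places,
\begin{equation}\label{hasse}
R_\Q(H)_{(\ell)}=R(H)_{(\ell)}^{\U}\cap\bigcap_vR_{\Q_v}(H)_{(\ell)}.
\end{equation}

If $k$ has characteristic $p$, let $\U_k\subset D_p$ be the preimage of $\mathrm{Gal}(k\overline\F_p/k)\subset D_p/\Z_p^\times$. Lifting projective modules to characteristic $0$ identifies $K_0kH$ with
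\[
R_k(H)=\{f\in R(H)^{\U_k}: f\text{ vanishes on $p$-singular elements}\}.
\]
For finite $k$ this is \cite[Theorems 34 and 37]{Ser77}. The general case follows because $\F_pH$ modulo its radical is a product of matrix algebras over finite fields. In particular $R_{\F_p}(H)\subset R_{\Q_p}(H)$, and this inclusion is the map $K_0\F_pH\cong K_0\Z_pH\to K_0\Q_pH$.

\subsection{Two natural operations}

For a prime $p$ and a class function $f$ define
\[
(s_pf)(g)=\sum_{h\in H,\ h_{p'}=g}f(h).
\]

\begin{lemma}\label{sp}
The operator $s_p$ is natural and commutes with $\U$. It is a retraction of $R(H)$ onto $R_{\overline\F_p}(H)$, and of $R_{\Q_p}(H)$ onto $R_{\F_p}(H)$.
\end{lemma}

\begin{proof}
The adjoint of $s_p$ sends $\chi$ to $h\mapsto\chi(h_{p'})$; this is the Brauer lift of \cite[Section 18.4]{Ser77}. It commutes with restriction and with $\U$, and on any given $H$ it is an Adams operation. So $s_p$ commutes with induction and with $\U$, and it preserves the self-dual lattice $R(H)$. Finally $s_pf$ vanishes on $p$-singular elements, and equals $f$ if $f$ does so.
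\end{proof}

Fix a prime $\ell$. For $n$ prime to $\ell$, let $\eps_n$ be the characteristic function of the set of $g\in H$ such that $g_{\ell'}$ has order $n$. Then $\eps_n\in R_\Q(H)_{(\ell)}$. Indeed, by Dress \cite{Dre69}, for a subgroup $C$ of order prime to $\ell$ the $\ell$-local Burnside ring has an idempotent whose mark at $L$ is $1$ exactly when $O^\ell(L)$ is conjugate to $C$. The function $\eps_n$ is the sum of the permutation characters of these idempotents over the classes of cyclic $C$ of order $n$. Multiplication by $\eps_n$ is natural and commutes with $\U$ and $s_\ell$. For every field $k$ we obtain a natural decomposition
\begin{equation}\label{decomp}
R_k(H)_{(\ell)}=\bigoplus_n\eps_nR_k(H)_{(\ell)}.
\end{equation}

\subsection{Schur indices and averaging}

The following bound is part of the known description of the Schur groups of local fields, see Yamada \cite{Yam74} and Riehm \cite{Rie88}. We include a proof.

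\begin{lemma}\label{schur}
For an irreducible character $\chi$ and a place $v$, the index $m_{\Q_v}(\chi)$ divides the order of the stabilizer $(T_v)_\chi$.
\end{lemma}

\begin{proof}
This is clear for $v=\infty$, so let $v=p$. The Galois group of the maximal cyclotomic extension of $\Q_p(\chi)$ is $(D_p)_\chi=(T_p)_\chi\times D'$, with $D'\cong\Z_p\times\widehat\Z$. By the Brauer-Witt theorem \cite{Yam74}, the Brauer class attached to $\chi$ comes from $H^2((D_p)_\chi,\mu)$, where $\mu$ is the group of all roots of unity. We claim that $H^2(D',\mu)=0$. For $r\ne p$ the Sylow $r$-subgroup of $D'$ has cohomological dimension $1$. For $r=p$ it is $\Z_p^2$, and $H^2(\Z_p^2,\mu_{p^\infty})$ is the group of coinvariants. This vanishes, since $\mu_{p^\infty}$ is divisible and the action is by a non-trivial character. So the fixed field of $D'$ splits the class, and it has degree $|(T_p)_\chi|$ over $\Q_p(\chi)$.
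\end{proof}

\begin{lemma}\label{norm}
Let $U\subset\U$ be open and let $f\in R(H)_{(\ell)}$ be $U$-invariant. Then $[\U:U]\Av f\in R(H)_{(\ell)}$, and $|T_v\cap U|\,[\U:U]\Av f\in R_{\Q_v}(H)_{(\ell)}$ for every place $v$.
\end{lemma}

\begin{proof}
The multiplicity of $\chi$ in $[\U:U]\Av f$ is $\sum_{u\in\U/U}\langle uf,\chi\rangle$. The summand is constant on the orbits of $(T_v)_\chi$ in $\U/U$, which have $[(T_v)_\chi:(T_v)_\chi\cap U]$ elements. Now apply Lemma \ref{schur}.
\end{proof}

Fix $n$ prime to $\ell$ and abbreviate $M_k(H)=\eps_nR_k(H)_{(\ell)}$. The group $\U$ acts on $M_k(H)$ through $\Delta=(\Z/n)^\times\times\Z_\ell^\times$. For a prime $p\mid n$ the image $\Delta_p$ of $D_p$ in $\Delta$ is open. For any prime $r$ let $U_r\subset\U$ be the preimage of $D_r(n)$. Put
\[
a_p=[\Delta:\Delta_p]_\ell,\qquad c_r=[\U:U_r]_\ell\cdot\max_v|T_v\cap U_r|_\ell,
\]
where $v$ runs over $\infty$ and the primes dividing $n$.

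\begin{proposition}\label{transfers}
For each prime $p\mid n$ there are natural maps
\[
a_p\Av\colon M_{\Q_p}(H)\to M_\Q(H),\qquad c_p\Av s_\ell\colon M_{\Q_p}(H)\to M_\Q(H).
\]
There is also a natural map $c_\ell\Av\colon M_{\Q_\ell}(H)\to M_\Q(H)$.
\end{proposition}

\begin{proof}
We must show that the values are realizable over $\Q$. In the three cases the function being averaged is invariant under, respectively, the preimage $U$ of $\Delta_p$, the group $U_p$, and the group $U_\ell$. For the second case note that $\Z_\ell^\times$ acts trivially on the image of $s_\ell$. By Lemma \ref{norm} the values lie in $\eps_nR(H)^{\U}_{(\ell)}$. We check the conditions of \eqref{hasse}. At a prime $v\nmid n\ell$ the values vanish on $v$-singular elements, so they lie in $R_{\F_v}(H)_{(\ell)}\subset R_{\Q_v}(H)_{(\ell)}$.

Consider the first map. The condition at $p$ holds because $R_{\Q_p}(H)$ is $\U$-stable. The group $\Delta_p$ is the product of the image of $\Z_p^\times$ and a procyclic group whose Sylow $\ell$-subgroup is infinite, hence torsion-free. So its elements of finite $\ell$-power order lie in the image of $\Z_p^\times$. It follows that $T_v\cap U$ has order prime to $\ell$ for $v=\infty$ and for the primes $v\ne p$ dividing $n\ell$. Lemma \ref{norm} gives the conditions at these places.

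For the other two maps, Lemma \ref{norm} and the definition of $c_r$ give the conditions at $\infty$ and at the primes dividing $n$. The place $\ell$ remains. The values of the second map vanish on $\ell$-singular elements, so they lie in $R_{\F_\ell}(H)_{(\ell)}$. For the third map use that $R_{\Q_\ell}(H)$ is $\U$-stable.
\end{proof}

\begin{lemma}\label{constants}
Let $n_0$ be the product of the primes $p\mid n$ with $p\equiv1\bmod\ell$. If $n_0=1$, then $c_r=e(\ell,1)$ for all $r$. If $n_0>1$, then in the notation of Definition \ref{defe} for the pair $(\ell,n_0)$:
\begin{enumerate}
\item $c_r=|\Gamma|/\delta_r$;
\item for $p\mid n_0$ we have $a_p=|\Gamma|/\ell$ if $p\equiv1\bmod2\ell$, and otherwise $|\Gamma|$ divides $a_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Reduction identifies the Sylow $\ell$-subgroups of $(\Z/n)^\times$ and $(\Z/n_0)^\times$, and $|T_v|$ is prime to $\ell$ for primes $v\mid n$ with $v\nmid n_0$. This settles the case $n_0=1$. If $n_0>1$, then $[\U:U_r]_\ell=[\Gamma:E_r]$, and $|T_v\cap U_r|_\ell=|\Gamma_v\cap E_r|$ for $v\mid n_0$ and $v=\infty$. This gives (1).

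The Sylow $\ell$-subgroup of $\overline{\langle\phi_p\rangle}$ injects into $\Z_\ell^\times$, so $a_p=[\Gamma:\Gamma_p]\cdot[\Z_\ell^\times:\overline{\langle p\rangle}]_\ell$. If $p\equiv1\bmod2\ell$, then $\overline{\langle p\rangle}=1+(p-1)\Z_\ell$, and the last factor is $|\Gamma_p|/\ell$. Otherwise $\ell=2=|\Gamma_p|$, and the last factor is even because $\Z_2^\times$ is not procyclic.
\end{proof}

\section{The map $K_0\Z G\to K_0kG$ for infinite groups}\label{infinite}

In this section $G$ satisfies the Farrell-Jones conjecture. By Lemma \ref{colimit}, $K_0kG$ is the colimit $R_k(G)$, and all natural maps of Section \ref{finite} act on these colimits. The free module of rank one is still denoted by $\reg$.

By Lemma \ref{sp} the maps $R_{\F_p}(G)\to R_{\Q_p}(G)$ and $R_{\overline\F_p}(G)\to R(G)$ are split injective, and we treat them as inclusions. Proposition \ref{localglobal} becomes
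\begin{equation}\label{image}
\im(K_0\Z G\to K_0\Q G)=\{x\in R_\Q(G): x_{\Q_p}\in R_{\F_p}(G)\text{ for all }p\},
\end{equation}
together with $y_{\F_p}=y_{\Q_p}$ for $y\in K_0\Z G$. For a given $x$ all but finitely many of the conditions are automatic, so \eqref{image} remains true after localizing at $\ell$.

It follows that $y_\Q$ determines $y_k$ in every characteristic, so that $\I(G;k)$ is a quotient of $\I(G)$. The idempotents $\eps_n$ commute with all inclusions $R_k\subset R_{k'}$, and $\eps_1\reg=\reg$. So \eqref{decomp} and \eqref{image} give
\begin{equation}\label{sum}
\I(G;k)_{(\ell)}=\bigoplus_n\eps_n\I(G;k)_{(\ell)},
\end{equation}
and each summand is a quotient of the corresponding summand for $k=\Q$.

\subsection{The bound on the exponent}

Recall that a finite group is \emph{$\ell$-hyperelementary} if it has a cyclic normal subgroup of order prime to $\ell$ and of $\ell$-power index.

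\begin{lemma}\label{free}
If all finite $\ell$-hyperelementary subgroups of $G$ are cyclic, then $\Kt\Q G$ has no $\ell$-torsion.
\end{lemma}

\begin{proof}
Let $H\subset G$ be finite. By Solomon's theorem \cite[Theorem 8.10]{Isa76}, the unit of $R_\Q(H)_{(\ell)}$ is a linear combination of permutation characters induced from $\ell$-hyperelementary subgroups. So the whole group is induced from cyclic subgroups, whose rational representation rings are spanned by permutation characters. Therefore the linearly independent characters $\Ind_C^H1$, one for each class of cyclic subgroups, form a basis. This basis is natural. Hence $R_\Q(G)_{(\ell)}$ is free on the conjugacy classes of finite cyclic subgroups of $G$, and $\reg$ is a basis element.
\end{proof}

\begin{proposition}\label{bound}
Let $n$ be prime to $\ell$, and let $n_0$ be as in Lemma \ref{constants}. Then $e(\ell,n_0)$ annihilates $\eps_n\I(G)_{(\ell)}$.
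\end{proposition}

\begin{proof}
Represent an element by a class $x\in M_\Q(G)$ satisfying the conditions of \eqref{image}. For $p\mid n$ the functor $M_{\F_p}$ is zero. So
\[
x_{\Q_p}=0\quad\text{for }p\mid n,\qquad(1-s_\ell)x_{\Q_\ell}=0.
\]
Let $p\mid n$ and $c=\max\{c_\ell,c_p\}$. For finite $H$ and $f\in M_\Q(H)$ we have
\[
a_pf=(a_p\Av)f,\qquad cf=\frac c{c_\ell}\,(c_\ell\Av)(1-s_\ell)f+\frac c{c_p}\,(c_p\Av s_\ell)f.
\]
By Proposition \ref{transfers}, the three terms on the right are natural endomorphisms of $M_\Q$ that factor through $M_{\Q_p}$, through $1-s_\ell$ on $M_{\Q_\ell}$, and through $M_{\Q_p}$, respectively. Passing to the colimit gives $a_px=0$ and $cx=0$.

Suppose $n_0>1$. By Lemma \ref{constants}, $x$ is killed by $|\Gamma|/\min\{\delta_\ell,\delta_p\}$ for every $p\mid n_0$, and by $|\Gamma|/\ell$ if $\eta=\ell$. The smallest of these powers of $\ell$ is $e(\ell,n_0)$. If $n_0=1<n$, then $c=e(\ell,1)$.

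Finally let $n=1$. Then $s_\ell f=\langle f,1\rangle\reg$ for $f\in M_\Q(H)$, so
\[
c_\ell f=(c_\ell\Av)(1-s_\ell)f+c_\ell\langle f,1\rangle\reg.
\]
Hence $c_\ell x$ is a multiple of $\reg$, and $c_\ell=e(\ell,1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainA}(1)]
By \eqref{sum} and Proposition \ref{bound}, $\I(G)$ is a torsion group. For $\ell\notin S$ it has no $\ell$-torsion, by Lemma \ref{free}. For $\ell\in S$ we have $\eps_n=0$ unless all prime factors of $n$ lie in $S$, and then $e(\ell,n_0)$ divides $e(S)$.
\end{proof}

\subsection{Other coefficient fields}

\begin{proposition}\label{vanish}
If for some prime $p$ the field $k$ splits $X^m-1$ for all $m$ prime to $p$, then $\I(G;k)=0$.
\end{proposition}

\begin{proof}
Let $y\in K_0\Z G$. By \eqref{image}, the class $y_{\mathbb C}\in R(G)$ is fixed by $s_q$ for every prime $q$. It is a sum of virtual characters $f_i$ of finitely many finite subgroups. The composite of the $s_q$ over the primes dividing their orders sends $f_i$ to $\langle f_i,1\rangle\reg$. So $y_{\mathbb C}\in\Z\cdot\reg$. As $R_{\overline\F_q}(G)\to R(G)$ is injective, also $y_{\overline\F_q}\in\Z\cdot\reg$ for every $q$.

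If $k$ has characteristic $q>0$, then $k\supset\overline\F_q$ by Lemma \ref{cheb}, and we are done. Let $k$ have characteristic $0$. Every central simple algebra over a number field $E$ is split by $E(\zeta_m)$ for some $m$ prime to $p$. Indeed, by Lemma \ref{cheb} we can make this field totally imaginary, with local degrees divisible by any given integer at any finite set of finite places. So all Schur indices over $k$ are $1$. Since $\U_k\subset\Z_p^\times$, the functor $R_k$ contains both $R_{\Q_p}$ and $R_{\overline\F_p}$. Therefore $y_k$ is the image of $y_{\Q_p}=y_{\F_p}$, hence of $y_{\overline\F_p}$, and it is a multiple of $\reg$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainB}, necessity]
By \eqref{sum} and Proposition \ref{bound}, $\I(G;k)$ is a direct sum of groups of finite exponent. By Pr\"ufer's theorem each of these is a direct sum of finite cyclic groups. Let $x\in\I(G;k)$ and let $p$ be a prime. Since $K_0$ commutes with directed unions, Proposition \ref{vanish} shows that $x$ vanishes over $k(\zeta_m)$ for some $m$ prime to $p$. Restriction of scalars gives $[k(\zeta_m):k]\,x=0$. So the order of $x$ is $k$-admissible.
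\end{proof}

\section{Virtually free groups}\label{vfree}

Let $K$ be a finite group, $\mathcal H$ a non-empty set of subgroups of $K$, and $\Phi$ a group of automorphisms of $K$. Form a graph of groups with two vertices, both carrying $K$. Join them by one edge for each $H\in\mathcal H$, with both maps the inclusion. At each vertex attach one loop for each $\alpha\in\Phi$, with edge group $K$ and maps $\mathrm{id}$ and $\alpha$. The fundamental group $G(K,\mathcal H,\Phi)$ is finitely generated and virtually free, and its finite subgroups embed in $K$. Let $\Rb_k$ be the quotient of the coinvariants $R_k(K)_\Phi$ by the images of $\Ind_H^KR_k(H)$ for $H\in\mathcal H$.

\begin{lemma}\label{double}
For $G=G(K,\mathcal H,\Phi)$, the group $\Rb_k$ is a direct summand of $\Kt kG$, compatibly with all inclusions $R_k\subset R_{k'}$, and
\[
\I(G)=\{x\in\Rb_\Q: x_{\Q_p}\in\Rb_{\F_p}\text{ for all }p\}.
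\]
\end{lemma}

\begin{proof}
By \eqref{tree}, $R_k(G)$ is the quotient of $R_k(K)_\Phi\oplus R_k(K)_\Phi$ by the pairs $(j,-j)$ with $j$ induced from $\mathcal H$. The map $(a,b)\mapsto(a+b,a)$ identifies it with $R_k(K)_\Phi\oplus\Rb_k$, and sends the free module to $(\reg,0)$. The group $R_\Q(K)_\Phi$ is free on the $\Phi$-orbits of irreducible rational representations, and the trivial one occurs once in $\reg$. So $R_\Q(K)_\Phi/\Z\reg$ is torsion-free, and the torsion group $\I(G)$ lies in $\Rb_\Q$. Now apply \eqref{image}.
\end{proof}

\begin{lemma}\label{freeproduct}
Let $G$ be the free product of any family of finitely generated virtually free groups $G_i$. Then $G$ satisfies the Farrell-Jones conjecture, and $\I(G;k)\cong\bigoplus_i\I(G_i;k)$.
\end{lemma}

\begin{proof}
The group $G$ is a directed union of finitely generated virtually free groups. Joining graphs of finite groups for the $G_i$ by edges with trivial group, we get $\Kt kG=\bigoplus_i\Kt kG_i$ from \eqref{tree}. The inclusions and projections of this sum are induced by group homomorphisms, so they preserve the classes coming from integral group rings.
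\end{proof}

All our finite groups have the form $K=C_n\rtimes P$, where $P$ is an $\ell$-group and $n$ is squarefree and prime to $\ell$. Suppose that the characteristic of $k$ does not divide $n$. The faithful characters of $C_n$ define a central idempotent of $kK$, which cuts out a direct summand $R'_k(K)$ of $R_k(K)$. By Clifford theory, the irreducible characters in $R'_{\mathbb C}(K)$ are induced from the centralizer $C_n\times P_0$ of $C_n$, and so they vanish outside it.

\begin{lemma}\label{isolate}
Let $H=C_n\rtimes P'$ with $P'\subset P$, and let $\mathcal H$ consist of $H$ and the groups $K_p=C_{n/p}\rtimes P$ for the primes $p\mid n$. Put $\Rb'_k=R'_k(K)_\Phi/\Ind_H^KR'_k(H)$. Then the inclusion induces an isomorphism $(\Rb'_k)_{(\ell)}\cong(\Rb_k)_{(\ell)}$, and $\I(G(K,\mathcal H,\Phi))$ is an $\ell$-group.
\end{lemma}

\begin{proof}
Let $d$ divide $n/p$. On the support of $\eps_d$ the permutation character $\pi=\Ind_{K_p}^K1$ counts the fixed points of an automorphism of $C_p$, so its values there are $1$ or $p$. Hence $\eps_d=\eps_d\,\pi\,(p+1-\pi)/p$. By Frobenius reciprocity $\eps_dR_k(K)_{(\ell)}$ is induced from $K_p$. On the other hand $\eps_n$ vanishes on $K_p$. Thus $(\Rb_k)_{(\ell)}=M_k(K)_\Phi/\Ind_H^KM_k(H)$.

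It remains to see that $\eps_n\colon R'_k(K)_{(\ell)}\to M_k(K)$ is bijective, the same proof applying to $H$. Let $\mathrm{pr}$ be the projection onto $R'_k(K)$. All functions involved are supported on $C_n\times P_0$. There $\eps_n$ and $\mathrm{pr}$ are tensor products of operators on the factors $C_p$ of $C_n$: the first replaces the value at the identity by $0$, and the second subtracts the mean. Let $N_p$ be the sum of the elements of $(\Z/p)^\times$, acting as Galois automorphisms. A computation on $C_p$ shows that both $\eps_n\circ\mathrm{pr}$ on $M_k(K)$ and $\mathrm{pr}\circ\eps_n$ on $R'_k(K)_{(\ell)}$ equal $\prod_{p\mid n}(1-N_p/p)$. Since $N_p^2=(p-1)N_p$, this operator has the inverse $\prod_{p\mid n}(1+N_p)$.

For a prime $r\ne\ell$, the $r$-subgroups of $K$ are cyclic and normal. So its $r$-hyperelementary subgroups are cyclic, and Lemma \ref{free} gives the last assertion.
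\end{proof}

\section{Groups attaining the bound}\label{sharp}

Fix $\ell$ and $n>1$ as in Definition \ref{defe}. We construct a group with torsion in the prime factors of $n\ell$ whose image has an element of order $e(\ell,n)$.

\subsection{The group}

Let $V$ be the set of primes dividing $n$, together with $\infty$ if $\ell=2$ and $n$ is not prime. When $\infty\notin V$, the group $\Gamma_\infty$ lies in some $\Gamma_p$. So the minimum defining $\delta_r$ is always attained in $V$. For $p\mid n$ let $f_p$ be the order of $p$ modulo $n/p$, and put $\nu_p=(p^{f_p}-1)_\ell$. Put $\nu_\infty=2$.

Let $C$ be cyclic of order $\ell^N$. We take $N$ so large that $|\Gamma_v|\nu_v$ divides $\ell^N$ for $v\in V$, and that the index of $D_p(n\ell^N)$ in $(\Z/n\ell^N)^\times$ has $\ell$-part $a_p$ for $p\mid n$. For $v\in V$ choose a generator $\gamma_v$ of $\Gamma_v$ and an element $w_v\in C$ of order $|\Gamma_v|\nu_v$. Define
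\[
K=(C_n\rtimes\Gamma)\times C,\qquad H_0=C_n\times C,\qquad H_v=C_n\rtimes\langle\gamma_vw_v\rangle.
\]
Let $\mathcal H$ consist of $H_0$ and the $H_v$. Let $\Phi=(\Z/n\ell^N)^\times$ act by power maps on $C_n\times C$ and trivially on $\Gamma$. Put $G=G(K,\mathcal H,\Phi)$.

\subsection{Characters and Schur indices}

For $H\in\mathcal H\cup\{K\}$ let $Q$ be the image of $H$ in $\Gamma$, and let $C'=H\cap C$. For $H=H_v$ we have $Q=\Gamma_v$ and $|C'|=\nu_v$. The irreducible characters in $R'_{\mathbb C}(H)$ are induced from characters $\lambda\psi$ of $C_n\times C'$ with $\lambda$ faithful. We identify them with their restrictions to $C_n\times C'$.

There is one Galois orbit of these characters for each divisor $d$ of $|C'|$. It is isomorphic to $(\Z/nd)^\times/Q$, where $Q$ lies in the factor $(\Z/n)^\times$. Its sum is $\theta\xi_d$, where $\theta$ is the sum of the faithful characters of $C_n$ and $\xi_d$ is the sum of the characters of $C'$ of order $d$. We have
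\begin{equation}\label{ind}
\Ind_H^K(\theta\xi_d)=[\Gamma:Q]\,\rho_{H,d},\qquad\text{where }\rho_{H,d}=\theta\cdot\Ind_{C'}^C\xi_d.
\end{equation}
Let $\tau$ be the product of $\theta$ with the sum of the faithful characters of $C$, and let $\rho=\theta\cdot\reg_C$. Since $C'\ne1$, we have for every $H\in\mathcal H$
\begin{equation}\label{rhotau}
\tau=\rho_{H,|C'|},\qquad\rho=\sum_d\rho_{H,d}.
\end{equation}

For $H=K$ all these irreducible characters have Schur index $1$, because $\Q(\zeta_n)\rtimes\Gamma$ is a matrix algebra over $\Q(\zeta_n)^\Gamma$. So the $\rho_{H,d}$ lie in $R_\Q(K)$. The indices are also $1$ for the abelian group $H_0$. Write $m_{d,r}$ for the Schur index over $\Q_r$ of the characters of $H$ in the orbit belonging to $d$.

\begin{lemma}\label{indices}
Let $H=H_v$. Then $m_{d,r}=1$ for primes $r\ne v$. If $v=p$ is a prime, then $m_{d,p}=\max\{1,d|\Gamma_p|/\nu_p\}$. For $d=\nu_v$, the Schur index over $\Q$ is divisible by $|\Gamma_v|$.
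\end{lemma}

\begin{proof}
The simple component of $\Q H$ in question is the cyclic algebra $(L/L^Q,\gamma_v,\zeta_d)$, where $L=\Q(\zeta_{nd})$. The extension $L/L^Q$ is unramified above every prime $r\ne v$; for $v=\infty$ this uses that $n$ is not prime. As $\zeta_d$ is a unit, the algebra splits there.

Above $v=p$ the extension is totally and tamely ramified, and its residue field has $p^{f_p}$ elements because $d$ divides $p^{f_p}-1$. The local index is thus the order of $\zeta_d$ modulo $|Q|$-th powers in the residue field, which is the stated number. For $d=\nu_p$ it equals $|\Gamma_p|$. For $v=\infty$ and $d=2$, the algebra is Hamilton's quaternion algebra at the real places.
\end{proof}

\begin{lemma}\label{order}
There is a homomorphism $\Rb_\Q\to\Z/|\Gamma|$ that sends both $\tau$ and $\rho$ to $1$.
\end{lemma}

\begin{proof}
Take the multiplicity of a fixed irreducible constituent $\chi$ of $\tau$. It is $\Phi$-invariant on $R_\Q(K)$, since $\Phi$ carries $\chi$ to Galois conjugates. By \eqref{ind}, the only irreducible rational character of $H\in\mathcal H$ whose induction contains $\chi$ is $m\theta\xi_{|C'|}$, where $m$ is the Schur index. The multiplicity is $m[\Gamma:Q]$. It is divisible by $|\Gamma|$, trivially for $H_0$ and by Lemma \ref{indices} for $H_v$.
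\end{proof}

\subsection{The local conditions}

\begin{lemma}\label{local}
Let $r$ be a prime dividing $n\ell$. In $(\Rb_{\Q_r})_{(\ell)}$, both $\tau$ and $\rho$ are killed by $\max\{\eta,\delta_r\}$. If $r\mid n$, then $\tau$ is killed by $\eta$.
\end{lemma}

\begin{proof}
The group $R'_{\Q_r}(K)$ is free on the $D_r$-orbits of irreducible characters, and $\Phi$ permutes transitively the $D_r$-orbits inside one Galois orbit. Hence an element of $R'_{\Q_r}(K)_{(\ell)}$ with average zero vanishes in the $\Phi$-coinvariants.

Let $H\in\mathcal H$. The Galois orbit belonging to $d$ splits into
\[
g=[(\Z/nd)^\times:Q\,D_r(nd)]
\]
orbits of $D_r$. If $\omega$ is the sum of one of them, then $m_{d,r}\,\omega\in R_{\Q_r}(H)$. By \eqref{ind},
\[
\Av\Ind_H^K(m_{d,r}\,\omega)=\kappa\,\rho_{H,d},\qquad\text{where }\kappa=\frac{[\Gamma:Q]\,m_{d,r}}g.
\]
If an integer $z$ lies in $\kappa\Z_{(\ell)}$, then $z\rho_{H,d}-(z/\kappa)\Ind_H^K(m_{d,r}\,\omega)$ has average zero. So $z$ kills $\rho_{H,d}$ in $(\Rb_{\Q_r})_{(\ell)}$.

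Take first $H=H_0$, $d=\ell^N$ and $r\mid n$. Up to a unit of $\Z_{(\ell)}$ we get $\kappa=|\Gamma|/a_r$. So $\eta$ kills $\tau$, by Lemma \ref{constants}.

Now take $H=H_v$, where $v\in V$ satisfies $\delta_r=[E_r:E_r\cap\Gamma_v]$. By \eqref{rhotau} it suffices to show that $\max\{\eta,\delta_r\}$ kills every $\rho_{H,d}$. If $v\ne r$, then $m_{d,r}=1$ and $g$ is a multiple of $[\Gamma:QE_r]$. Hence $\delta_r=[QE_r:Q]$ lies in $\kappa\Z_{(\ell)}$.

If $v=r=p$, then $g=\varphi(nd/p)/f_p$ and $\delta_p=(f_p)_\ell$. Up to a unit,
\[
\kappa=\delta_p\cdot\frac{\max\{1,d|\Gamma_p|/\nu_p\}}{\max\{1,d/\ell\}}.
\]
Since $(p^{f_p}-1)/(p-1)\equiv f_p\bmod\ell$, we have $\nu_p>|\Gamma_p|$ exactly when $\ell\mid f_p$. In that case $\delta_p\in\kappa\Z_{(\ell)}$. Otherwise $\delta_p=1$ and $\nu_p=|\Gamma_p|$, so that $\kappa=1$ for $d=1$ and $\kappa=\ell$ for $d>1$. This suffices if $\eta=\ell$. If $\eta=1$, then $\nu_p=|\Gamma_p|=2$. The only remaining element is then $\rho_{H,2}=\tau$, which we have shown to be killed by $\eta$.
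\end{proof}

\begin{proof}[Proof of Theorem \ref{mainA}(2)]
Put $z_1=\max\{\eta,\delta_\ell\}$ and $z_2=\max\{\eta,\max_{p\mid n}\delta_p\}$. By Lemma \ref{local}, $z_1\tau$ vanishes in $(\Rb_{\Q_r})_{(\ell)}$ for all primes $r\mid n\ell$, and $z_2\rho$ vanishes there for all $r\mid n$. Moreover $\rho$ is supported on $C_n$, so it lies in $R_{\F_\ell}(K)$. The remaining primes do not divide $|K|$ and impose no condition. By Lemma \ref{double}, both $z_1\tau$ and $z_2\rho$ lie in $\I(G)_{(\ell)}$, which is the $\ell$-primary part of $\I(G)$. By Lemma \ref{order}, one of them has order divisible by
\[
|\Gamma|/\min\{z_1,z_2\}=e(\ell,n).
\]
For $(\ell,n)=(2,1)$ use the group of Theorem \ref{lehner}. The free product of these groups, over the finitely many pairs $(\ell,n)$ belonging to $S$, is virtually free and has torsion in $S$. By Lemma \ref{freeproduct} its image contains an element of order $e(S)$.
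\end{proof}

\begin{proof}[Proof of Corollary \ref{corA}]
We must decide when $e(S)=1$. Since $e(2,1)=2$, this forces $2\notin S$. For odd $\ell$ and $n>1$ we have $\eta=\ell$, and $\delta_\ell\le[\Gamma:\Gamma_p]<|\Gamma|$ for $p\mid n$. So $e(\ell,n)>1$ exactly when $\ell^2$ divides $|\Gamma|=\prod_{p\mid n}(p-1)_\ell$.
\end{proof}

\section{Groups with prescribed image}\label{prescribed}

\begin{proposition}\label{cyclic}
Let $k$ be a field and $\ell^t>1$ a $k$-admissible prime power. There is a finitely generated virtually free group $G$ with $\I(G)\cong\I(G;k)\cong\Z/\ell^t$.
\end{proposition}

\begin{proof}
Choose $m=n\ell^j$ and $\Lambda\subset\U_k(m)$ as in Lemma \ref{level}. We define below a group $K$ containing $H=C_m$, and a group $\Phi$, and we form $G$ as in Lemma \ref{isolate}. We shall find $x\in R'_\Q(K)$ with the following properties.
\begin{enumerate}
\item The class of $x$ generates the torsion subgroup of $\Rb'_\Q$.
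\item For $p\nmid m$, the character $x$ vanishes on $p$-singular elements.
\item Let $F$ be $k$ or a field of characteristic $0$, and put $W=\U_F(m)$. The order of $x$ in $\Rb'_F$ is $\ell^t/\gcd(\ell^t,[\Lambda:\Lambda\cap W])$.
\end{enumerate}
By (3) and the choice of $\Lambda$, the class $x$ vanishes over $\Q_p$ for $p\mid m$, and it has order $\ell^t$ over $\Q$ and over $k$. By (1), (2) and Lemmas \ref{double} and \ref{isolate}, it then generates $\I(G)$, and the same character generates $\I(G;k)$. This proves the proposition.

\emph{The case $j=0$.} Choose $Q\subset\Lambda$ of order $\ell^t$ and let $K=C_n\rtimes Q$. Let $\Phi=\Lambda$ act on $C_n$ by power maps and trivially on $Q$. The irreducible characters in $R'_{\mathbb C}(K)$ are indexed by $(\Z/n)^\times/Q$. They have Schur index $1$ and are supported on $C_n$. Let $x$ be their sum.

The group $R'_F(K)_\Phi$ is free on $(\Z/n)^\times/\Lambda W$. A $W$-orbit sum of faithful characters of $C_n$ induces to $|Q\cap W|$ times a basis element. So $\Rb'_F$ is free over $\Z/|Q\cap W|$ on the same basis. Every coordinate of $x$ equals
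\[
[\Lambda W:QW]=[\Lambda:\Lambda\cap W]\,|Q\cap W|/\ell^t.
\]
This gives (1), (2) and (3).

\emph{The case $j\ge1$.} Here $k$ has characteristic $0$. Let $B=(C_\ell)^t$ and $K=C_m\times B$, and let $Z\subset C_m$ have order $\ell$. Let $\Phi$ be generated by $\Lambda$, acting on $C_m$, and by the maps $(c,b)\mapsto(c\beta(b),b)$ for $\beta\in\mathrm{Hom}(B,Z)$. The group $\Rb'_F$ splits into two parts, according to whether the characters are trivial on $Z$ or not.

On the first part, for $F=\Q$, taking $B$-fixed points is a $\Phi$-invariant left inverse of induction from $C_m$. The coinvariants are free, so this part of $\Rb'_\Q$ is torsion-free.

The second part involves the characters of $K$ that are faithful on $C_m$. The $\ell^t$ extensions of a faithful character of $C_m$ are permuted transitively by the maps given by $\mathrm{Hom}(B,Z)$. So the coinvariants are free on $(\Z/m)^\times/\Lambda W$, and a $W$-orbit sum of faithful characters of $C_m$ induces to $\ell^t$ times a basis element. Thus this part of $\Rb'_F$ is free over $\Z/\ell^t$ on the same basis. Let $x$ be the sum of one Galois orbit of characters of $K$ in this part. Every coordinate of $x$ equals $[\Lambda W:W]=[\Lambda:\Lambda\cap W]$. This gives (1) and (3). Property (2) holds because $m$ and $|K|$ have the same prime factors.
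\end{proof}

\begin{proof}[Proof of Theorem \ref{mainB}, sufficiency]
Divisors of admissible integers are admissible. So the given group is a direct sum of cyclic groups of admissible prime power order. Apply Proposition \ref{cyclic} and Lemma \ref{freeproduct}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corB}]
By Theorem \ref{mainB}, all images vanish exactly when no prime $\ell$ is $k$-admissible. Now $\ell$ divides $[k(\zeta_m):k]$ if and only if it divides $[k(\zeta_{p^i}):k]$ for some prime power $p^i$ dividing $m$. Hence $\ell$ is admissible if and only if there are two different primes $p$ such that $\ell$ divides some $[k(\zeta_{p^i}):k]$. This happens if and only if $\ell$ divides both $[k(\zeta_a):k]$ and $[k(\zeta_b):k]$ for some coprime $a$ and $b$.
\end{proof}

\appendix

\section{The choice of primes}\label{primes}

The first lemma is a standard application of the Chebotarev density theorem.

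\begin{lemma}\label{cheb}
Let $\ell,p,r$ be primes with $p\ne r$, and let $M,s\ge1$. There are infinitely many primes $q\equiv1\bmod M$ such that, modulo $q$, the order of $p$ is divisible by $\ell^s$ and the order of $r$ is prime to $\ell$.
\end{lemma}

\begin{proof}
We may assume that $8r\ell^{s+1}$ divides $M$. Let $\ell^a=M_\ell$, $F=\Q(\zeta_M)$ and $E=F(r^{1/\ell^a})$. A positive real root of a rational number that lies in an abelian field has rational square, since its conjugates are real and of equal absolute value. The fields between $F$ and $E$ are the $F(r^{1/\ell^i})$, and $\sqrt r\in F$. So $F$ is the only abelian one among them, and $\zeta_{M\ell}\notin E$. Also $p^{1/\ell^2}\notin E$. Otherwise Kummer theory would give $p^{1/\ell^2}r^{i/\ell^a}\in F$ for some $i$, and the square of this number is irrational.

A group is not the union of two proper subgroups. So by Chebotarev's theorem infinitely many primes $q$ split completely in $E$, but neither in $E(\zeta_{M\ell})$ nor in $E(p^{1/\ell^2})$. For these, $q\equiv1\bmod M$ and $(q-1)_\ell=\ell^a$. Modulo $q$, the number $r$ is an $\ell^a$-th power and $p$ is not an $\ell^2$-th power. As $a\ge s+1$, the lemma follows.
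\end{proof}

\begin{lemma}\label{level}
Let $\ell^t>1$ be $k$-admissible. There are an integer $m=n\ell^j>1$, with $n$ squarefree and prime to $\ell$, and an $\ell$-subgroup $\Lambda\subset\U_k(m)$, such that
\[
\ell^t\ \text{ divides }\ [\Lambda:\Lambda\cap D_p(m)]\qquad\text{for all primes }p\mid m.
\]
If $k$ has positive characteristic, we can take $m$ prime to $\ell$ and to the characteristic.
\end{lemma}

\begin{proof}
Let $U$ be the Sylow pro-$\ell$ subgroup of $\U_k$. We always take $\Lambda=U(m)$. Write $i_p(m)=[U(m):U(m)\cap D_p(m)]$. This is the order of the image of $U$ in $(\Z/m)^\times/D_p(m)$, so it can only grow when $m$ is replaced by a multiple.

Let $k$ have characteristic $0$. The order of $U(m)$ does not change if the prime-to-$\ell$ part of $m$ is made squarefree, so we consider only integers of the shape $n\ell^j$. By admissibility, choose $m_1$ with $|U(m_1)|\ge\ell^t$, and for each prime $p\mid m_1$ another such integer prime to $p$. Let $m_0$ be the least common multiple of all of them. Then for every prime $p$, the image of $U$ modulo the prime-to-$p$ part of $m_0$ has order at least $\ell^t$.

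Let $\mathcal Q$ be the set of primes congruent to $1$ modulo $m_0\ell$, and let $\mathcal M$ be the set of products of $m_0$ with finitely many distinct primes from $\mathcal Q$. For $q\in\mathcal Q$ we have $D_q(m_0)=1$, so $i_q(m)\ge\ell^t$ for all $m\in\mathcal M$. If for each $p\mid m_0$ there is an $m\in\mathcal M$ with $i_p(m)\ge\ell^t$, then the least common multiple of these proves the lemma.

Otherwise there is a $p\mid m_0$ such that the groups $\{u\in U:u\bmod m\in D_p(m)\}$, for $m\in\mathcal M$, all have index less than $\ell^t$ in $U$. This directed family has a smallest member. By the choice of $m_0$, that member contains an element $u$ that is non-trivial modulo the prime-to-$p$ part of $m_0$. By compactness, some element of $D_p$ is congruent to $u$ modulo all $m\in\mathcal M$. So is its pro-$\ell$ component $w\phi_p^z$, where $w\in\Z_p^\times$ and $z\in\Z_\ell\subset\widehat\Z$. The choice of $u$ forces $z\ne0$. Thus
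\begin{equation}\label{frob}
u\equiv p^z\bmod q\qquad\text{for all primes }q\equiv1\bmod m_0\ell.
\end{equation}

If $k$ has characteristic $p$, admissibility implies that the closed subgroup $\U_k/\Z_p^\times$ of $\widehat\Z$ has non-trivial pro-$\ell$ part. So $u=\phi_p^z$ lies in $U$ for some $0\ne z\in\Z_\ell$, and \eqref{frob} holds with $m_0=p$.

It remains to treat the situation \eqref{frob}. Let $s$ be the sum of $t$ and the $\ell$-adic valuation of $z$. By Lemma \ref{cheb}, choose primes $q_1\equiv1\bmod m_0\ell$ and $q_2\equiv1\bmod m_0\ell q_1$ such that $\ell^s$ divides the order of $p$ modulo each of them, and the order of $q_1$ modulo $q_2$ is prime to $\ell$. Put $m=q_1q_2$, which is prime to $p\ell$. Then
\[
(\Z/m)^\times/D_{q_1}(m)=(\Z/q_2)^\times/\langle q_1\rangle,\qquad(\Z/m)^\times/D_{q_2}(m)=(\Z/q_1)^\times,
\]
and $u$ has order at least $\ell^t$ in both groups.
\end{proof}

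\end{document}
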